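\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{\textbf{The Polynomial Removal Conjecture Fails for Ordered Forests}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The removal lemma for ordered graphs says that an $n$-vertex ordered graph that is $\eps$-far from being $F$-free contains at least $\delta_F(\eps)n^{|F|}$ copies of $F$. Gishboliner and Tomon conjectured that $\delta_F$ can be taken polynomial exactly when the core of $F$ is a forest. They proved that this condition is necessary, and the conjecture is known for ordered matchings. We disprove the conjecture. Our counterexamples come from an infinite family of ordered graphs, which we call locks, and they include a tree on ten vertices and a union of four disjoint four-vertex paths. We also prove the conjectured bound for a second infinite family, the loose forests, which contains every ordered star forest. Finally, we give a negative answer to a question of Gishboliner and Shapira on forbidding two induced subgraphs at once.
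\end{abstract}

\section{Introduction}
An \textit{ordered graph} $G$ is a finite simple graph together with a linear order $<$ on its vertices. Its vertex set is $V(G)$, its edge set is $E(G)$, and $|G|:=|V(G)|$. The set of neighbors of a vertex $a$ is $N(a)$. An \textit{interval} is a set of consecutive vertices, and it is \textit{independent} if it contains no edge. For two sets of vertices we write $A<B$ if all of $A$ comes before all of $B$. A \textit{homomorphism} from an ordered graph $F$ to $G$ is a map $\varphi:V(F)\to V(G)$ that sends edges to edges and satisfies $\varphi(u)\le\varphi(v)$ whenever $u<v$. A \textit{copy} of $F$ is an injective homomorphism, so copies need not be induced. If $G$ has no copy of $F$, then $G$ is \textit{$F$-free}. The \textit{core} of $F$ is a smallest subgraph of $F$ to which $F$ has a homomorphism. An $n$-vertex ordered graph is \textit{$\eps$-far} from being $F$-free if at least $\eps n^2$ edges must be deleted to make it $F$-free. We always assume that $F$ has an edge and that $0<\eps<\frac12$.

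By a theorem of Alon, Ben-Eliezer and Fischer \cite{ABF}, there is $\delta_F(\eps)>0$ such that every $n$-vertex ordered graph that is $\eps$-far from being $F$-free has at least $\delta_F(\eps)n^{|F|}$ copies of $F$. We call $F$ \textit{easy} if one can take $\delta_F(\eps)=\eps^{D}$ for a constant $D=D(F)$, and \textit{hard} otherwise. For unordered graphs, Alon \cite{Alon} showed that the easy graphs are the bipartite ones. Alon and Shapira \cite{AS} showed that a connected digraph is easy exactly when its core is an oriented tree or a directed $2$-cycle.

\medskip
For ordered graphs, Gishboliner and Tomon \cite{GT} proposed the following answer (see also \cite{GSim}):
\begin{conjecture}\label{conj:core}
An ordered graph is easy if and only if its core is a forest.
\end{conjecture}

They proved the ``only if'' part. Since the core of a forest is a forest, the ``if'' part includes the following statement:
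\begin{conjecture}\label{conj:forest}
Every ordered forest is easy.
\end{conjecture}

We show that both conjectures are false. The plan of the paper is the following:
\begin{itemize}
\setlength\itemsep{0em}
\item Section 2 collects three lemmas and recalls the earlier results.
\item Section 3 introduces locks and shows that every lock is hard (Theorem \ref{thm:lock}). Some locks are forests, so this disproves Conjectures \ref{conj:core} and \ref{conj:forest}.
\item Section 4 introduces loose forests and shows that they are easy (Theorem \ref{thm:loose}). It follows that stars are the only trees whose disjoint unions are easy under every ordering.
\item Section 5 gives a negative answer to Problem 3.9 of the survey of Gishboliner and Shapira \cite{GS}.
\end{itemize}

\section{Definitions and Preliminary Lemmas}
We write $[N]:=\{1,\dots,N\}$, and $2\cdot S:=\{2s:s\in S\}$ for a set $S$ of integers. Logarithms are natural.

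\begin{lemma}[Behrend \cite{Behrend}]\label{lem:behrend}
There is an absolute constant $\kappa>0$ such that for every $N\ge1$ there is a set $S\subseteq[N]$ with $|S|\ge Ne^{-\kappa\sqrt{\log N}}$ in which $s+s'=2s''$ holds only when $s=s'=s''$.
\end{lemma}

\begin{lemma}\label{lem:pack}
Let $F$ and $G$ be ordered graphs with $|G|=n$.
\begin{enumerate}
\setlength\itemsep{0em}
\item[(a)] If $G$ is $\eps$-far from being $F$-free, then $G$ has at least $\eps n^2/|E(F)|$ pairwise edge-disjoint copies of $F$.
\item[(b)] In a family of edge-disjoint copies, at most $n$ copies map a non-isolated vertex of $F$ to a given vertex of $G$.
\item[(c)] Suppose that some random copy of $F$ uses each edge of $G$ with probability at most $p$. Then at least $1/p$ edges must be deleted to make $G$ $F$-free.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), deleting the edges of a maximal edge-disjoint family destroys all copies. For (b), each such copy uses its own edge at the given vertex. For (c), the random copy uses a deleted edge with probability $1$, and we apply the union bound.
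\end{proof}

The next notions are used in Section 4. Let $L\ge3$ and $m\ge1$ be integers, put $\theta:=L^{-2m}$, and let $G$ be an ordered graph with $n\ge L^{2m}$ vertices. Identify its vertices, in order, with the points $0,\frac1n,\dots,\frac{n-1}n$. A \textit{cell of level $j$} is a set $[iL^{-j},(i+1)L^{-j})$, where $i$ is an integer with $0\le i<L^j$. Its \textit{children} are the $L$ cells of level $j+1$ inside it. A cell of level $j\le2m$ contains between $\frac12nL^{-j}$ and $2nL^{-j}$ vertices. For $A\subseteq V(G)$, a cell of level less than $m$ is \textit{$A$-thin} if one of its children contains fewer than $\theta n$ vertices of $A$.

The following is a finite form of the standard fact that porous sets are small.

\begin{lemma}\label{lem:thin}
Let $A\subseteq V(G)$ and $1\le g\le m$. At most $3ne^{-g/L}$ vertices of $A$ lie in $g$ or more $A$-thin cells.
\end{lemma}
\begin{proof}
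Call a cell of level $m$ \textit{rich} if it contains at least $\theta n$ vertices of $A$. The other cells of level $m$ together contain at most $L^m\theta n\le ne^{-g/L}$ vertices of $A$. So we may assume that a rich cell exists.

Start at $[0,1)$ and move down $m$ times, each time to a child chosen uniformly among those that contain a rich cell. At an $A$-thin cell there are at most $L-1$ choices. Hence a rich cell lying in at least $g$ $A$-thin cells is reached with probability at least $L^{-m}(1-1/L)^{-g}\ge L^{-m}e^{g/L}$. There are therefore at most $L^me^{-g/L}$ such cells, and together they contain at most $2ne^{-g/L}$ vertices.
\end{proof}

The two results closest to ours are the following.

\begin{theorem}[Gishboliner and Tomon \cite{GT}]\label{thm:GT}
Every ordered graph whose core contains a cycle is hard.
\end{theorem}

\begin{theorem}[Gishboliner and \v{S}imi\'c \cite{GSim}]\label{thm:match}
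Every ordered matching is easy.
\end{theorem}

The polynomial removal conjecture for ordered binary matrices was recently disproved \cite{OpenAI}, and Wang \cite{Wang} then found a $4\times4$ counterexample. That is a different problem: copies must match both zeros and ones, and entries may be changed in both directions. Here only edges matter and only deletions are needed.

\section{Locks}
The proof of Theorem \ref{thm:GT} uses a cycle of $F$ to enforce an equation with only trivial solutions, following Ruzsa and Szemer\'edi \cite{RS}. A forest offers no such cycle. In a lock, the order of the vertices forces certain paths to behave like triangles. We first define the family and give examples, then outline the argument, and then prove it.

\subsection{Definitions and tools}
For a nonempty interval $Z$, let $Z^-$ be its first vertex and $Z^+$ its last vertex. These may coincide.

\begin{definition}
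An ordered graph $F$ with $|F|\ge5$ is a \textit{lock} if $V(F)$ can be partitioned into nonempty independent intervals $X<B<C<Y$ such that:
\begin{enumerate}
\setlength\itemsep{0em}
\item[(L1)] there is no edge between $X$ and $Y$;
\item[(L2)] $X^-B^+$, $X^+B^-$, $C^-Y^+$ and $C^+Y^-$ are edges;
\item[(L3)] each of $X^-,X^+,B^-,B^+$ has a neighbor in $C$, and each of $C^-,C^+,Y^-,Y^+$ has a neighbor in $B$.
\end{enumerate}
\end{definition}

Here are two locks that are forests.

\medskip\noindent
-- $F_1$ has vertex set $[16]$ and consists of the four disjoint paths
\[
(10,1,8,11),\qquad(12,2,3,13),\qquad(4,9,16,5),\qquad(6,14,15,7).
\]
Its intervals are $X=\{1,2\}$, $B=\{3,\dots,8\}$, $C=\{9,\dots,14\}$ and $Y=\{15,16\}$.

\medskip\noindent
-- $F_2$ is the tree on $[10]$ formed by the path $(8,2,1,5,6,10,9,3)$ and the two edges $\{1,7\}$ and $\{4,10\}$. Its intervals are $X=\{1\}$, $B=\{2,\dots,5\}$, $C=\{6,\dots,9\}$ and $Y=\{10\}$.

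\medskip
Our main theorem is the following.

\begin{theorem}\label{thm:lock}
There is an absolute constant $\eta>0$ with the following property. Let $F$ be a lock. For every sufficiently small $\eps>0$ and every sufficiently large $n$, there is an $n$-vertex ordered graph that is $\eps$-far from being $F$-free and has at most
\[
\eps^{\eta\sqrt{\log(1/\eps)}}\,n^{|F|}
\]
copies of $F$. In particular, the forests $F_1$ and $F_2$ are hard, and Conjectures \ref{conj:core} and \ref{conj:forest} are false.
\end{theorem}

We now define the host graph. Fix a lock $F$ and put $h:=|F|$. Let $N$ and $k$ be positive integers, let $S\subseteq[N]$ be given by Lemma \ref{lem:behrend}, and put $W:=(k+1)N$. We write a vector $z\in[W]^k$ as $(z(1),\dots,z(k))$, and we set $z(0):=0$.

The ordered graph $\Gamma$ has four independent parts $\Gamma_1<\Gamma_2<\Gamma_3<\Gamma_4$. Each part is a copy of $[W]^k$ in lexicographic order. For $x\in\Gamma_1$, $b\in\Gamma_2$, $c\in\Gamma_3$ and $y\in\Gamma_4$, a pair below is an edge exactly when its condition holds for every $i\in[k]$:
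\[
\begin{array}{ll@{\qquad\qquad}ll}
xb: & x(i)-b(i)\in S, & yc: & y(i)-c(i)\in S,\\[2pt]
xc: & x(i)-c(i-1)\in 2\cdot S, & yb: & y(i)-b(i-1)\in 2\cdot S,
\end{array}
\]
\[
bc:\quad b(i)-c(i-1)\in S\quad\text{and}\quad c(i)-b(i-1)\in S.
\]
There are no edges between $\Gamma_1$ and $\Gamma_4$. These rules are symmetric under exchanging $x$ with $y$ and $b$ with $c$.

Let $n\ge4hW^k$ and $\rho:=\lfloor n/(4hW^k)\rfloor$. Replace each vertex of $\Gamma$ by an independent interval of $h\rho$ vertices, called its \textit{class}. Join two classes completely when the corresponding vertices of $\Gamma$ are adjacent. Finally, add isolated vertices at the end until there are $n$ vertices. Call the resulting ordered graph $G$.

\subsection{An overview of the proof}
The design resembles the corresponding digraphs of Zayat and Ghazal \cite{ZG}, introduced for the Erd\H{o}s--Hajnal conjecture in tournaments. In their embedding argument the directions of a few arcs cannot be controlled. They therefore enlarge the pattern by extra vertices, with one subpattern ready for each outcome. Depending on the outcome, the backward arcs give either a four-vertex path or a triangle, and both lead to the desired tournament.

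In a copy of $F$ in $G$, each vertex of $F$ receives a vector. What we cannot control is which of the four intervals is the first whose vectors disagree in some coordinate. A lock has one half ready for each outcome. Suppose the first disagreement occurs in coordinate $i$, within $X$ or $B$. By (L2) and (L3), each end of $B$ lies on a three-edge walk that leaves $C$, passes through $X$ and $B$, and returns to $C$. The two ends of this walk still agree in coordinate $i-1$. So the walk acts as a triangle, and Behrend's property turns it into an exact equation. Together with the order, these equations rule out the disagreement. If it occurs within $C$ or $Y$, the other half of the lock does the same job.

The shift from $i-1$ to $i$ in the definition of $\Gamma$ keeps this reasoning from being circular. Starting the induction costs a factor $N$ in the distance from $F$-freeness, but this is paid only once. Each coordinate then costs a factor $N^{o(1)}$ in the distance and saves a factor $N$ in the number of copies.

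Pettie and Tardos \cite{PT} earlier used a Behrend-type construction against acyclic ordered patterns, for the Tur\'an problem in sparse matrices.

\subsection{Proof}
For $s,t\in S^k$, define vectors $x,b,c,y$ recursively, for $i=1,\dots,k$, by
\[
b(i)=c(i-1)+s(i),\quad c(i)=b(i-1)+t(i),\quad x(i)=b(i)+s(i),\quad y(i)=c(i)+t(i).
\]
By induction $b(i),c(i)\le iN$, so all four vectors lie in $[W]^k$. We call $(x,b,c,y)\in\Gamma_1\times\Gamma_2\times\Gamma_3\times\Gamma_4$ a \textit{special quadruple}. All its pairs except $xy$ are edges of $\Gamma$. Since $s=x-b$ and $t=y-c$, there are exactly $|S|^{2k}$ special quadruples.

\begin{lemma}\label{lem:special}
Every edge of $\Gamma$ lies in at most $N$ special quadruples.
\end{lemma}
\begin{proof}
The pair $b,c$ determines $s$ and $t$, and hence the quadruple. The pair $x,c$ determines $b$, because $2b(i)=x(i)+c(i-1)$. By the same equation, the pair $x,b$ determines $c(1),\dots,c(k-1)$, and there are at most $N$ choices for $c(k)=b(k-1)+t(k)$. The pairs $y,b$ and $y,c$ are symmetric.
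\end{proof}

We use the special quadruples to show that $G$ is far from being $F$-free.

\begin{lemma}\label{lem:far}
To make $G$ $F$-free, one must delete at least $\displaystyle\frac{n^2}{64h^2N}\Big(\frac{|S|}{W}\Big)^{2k}$ edges.
\end{lemma}
\begin{proof}
Let $v_1<\dots<v_h$ be the vertices of $F$, and divide each class into $h$ consecutive blocks of $\rho$ vertices. Choose a special quadruple $(x,b,c,y)$ uniformly at random. Independently for each $j$, map $v_j$ to a uniform vertex in the $j$th block of the class of $x$, $b$, $c$ or $y$, according as $v_j$ lies in $X$, $B$, $C$ or $Y$. This map is increasing, and by (L1) it is a copy of $F$.

Fix an edge of $G$. By Lemma \ref{lem:special}, the classes of its two ends both belong to the quadruple with probability at most $N/|S|^{2k}$. Given this, both ends are chosen with probability at most $\rho^{-2}$. By Lemma \ref{lem:pack}(c), at least $\rho^2|S|^{2k}/N$ edges must be deleted. The lemma follows because $\rho\ge n/(8hW^k)$.
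\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:collapse}
Every copy of $F$ in $G$ maps each of $X,B,C,Y$ into a single class.
\end{lemma}
\begin{proof}
Fix a copy. The last vertex $Y^+$ of $F$ is not isolated, so the copy avoids the isolated vertices added at the end of $G$. For $v\in V(F)$, let the image of $v$ lie in the class of the vector $z_v\in\Gamma_{\pi(v)}$.

We first determine $\pi$. It is nondecreasing and takes different values at the two ends of an edge. Since $X^+B^-$ is an edge, $\pi\ge2$ on $B$. Since $C^-$ has a neighbor in $B$, we get $\pi\ge3$ on $C$. Since $C^+Y^-$ is an edge, $\pi=3$ on $C$ and $\pi=4$ on $Y$. Since $B^+$ has a neighbor in $C$, we get $\pi=2$ on $B$, and then $\pi=1$ on $X$.

We now prove by induction on $i$ that, within each of the four intervals, the vectors $z_v$ agree in coordinates $0,\dots,i$. For $i=0$ this holds by convention. Let $i\in[k]$, assume the statement for $i-1$, and let $\gamma$ be the common value of $z_w(i-1)$ over $w\in C$.

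Let $(u,v)$ be either $(X^-,B^+)$ or $(X^+,B^-)$. Then $uv$ is an edge, and both $u$ and $v$ have a neighbor in $C$. Therefore
\[
z_u(i)-z_v(i)\in S,\qquad z_v(i)-\gamma\in S,\qquad z_u(i)-\gamma\in2\cdot S.
\]
The first two numbers add up to the third, so they are equal by Lemma \ref{lem:behrend}. Thus $z_u(i)=2z_v(i)-\gamma$. Subtracting the two instances of this equation gives
\begin{equation}\label{eq:sign}
z_{X^+}(i)-z_{X^-}(i)=-2\big(z_{B^+}(i)-z_{B^-}(i)\big).
\end{equation}
The order is lexicographic and the earlier coordinates agree, so $v\mapsto z_v(i)$ is nondecreasing on $X$ and on $B$. Hence the left side of \eqref{eq:sign} is nonnegative and the right side is nonpositive. Both are therefore zero, and $z_v(i)$ is constant on $X$ and on $B$.

For the other two intervals, let $\beta$ be the common value of $z_w(i-1)$ over $w\in B$. The same argument gives $z_u(i)=2z_v(i)-\beta$ for $(u,v)=(Y^+,C^-)$ and for $(u,v)=(Y^-,C^+)$. So \eqref{eq:sign} holds with $Y,C$ in place of $X,B$, and $z_v(i)$ is constant on $Y$ and on $C$. This completes the induction, and the case $i=k$ is the lemma.
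\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm:lock}]
Put $a:=8\kappa+10$, $N:=\lfloor\eps^{-1/a}\rfloor$ and $k:=\lceil\sqrt{\log N}\,\rceil$. For small $\eps$ we have $N\ge64h^2$, $N\ge\eps^{-1/(2a)}$ and $k^2\le4\log N$. Also
\[
\frac{|S|}{W}\ge\frac{e^{-\kappa k}}{k+1}\ge e^{-(\kappa+1)k},
\]
so $(|S|/W)^{2k}\ge N^{-8(\kappa+1)}$. By Lemma \ref{lem:far}, at least $N^{-a}n^2\ge\eps n^2$ edges must be deleted to make $G$ $F$-free.

Since $h\ge5$, one of $X,B,C,Y$ contains two vertices. By Lemma \ref{lem:collapse}, the image of one of them leaves at most $h\rho\le nW^{-k}$ choices for the image of the other. So the number of copies of $F$ is at most
\[
W^{-k}n^h\le e^{-(\log N)^{3/2}}n^h\le\eps^{\eta\sqrt{\log(1/\eps)}}\,n^h,\qquad\text{where }\eta:=(2a)^{-3/2}.\qedhere
\]
\end{proof}

The counterexample extends to many forests that are not locks. Below, $4P_4+K_2$ is the disjoint union of four four-vertex paths and one edge.

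\begin{corollary}\label{cor:extend}
Every unordered graph with an induced subgraph $4P_4+K_2$ has a hard ordering. In particular, every path on at least $22$ vertices has a hard ordering.
\end{corollary}
\begin{proof}
Order the graph as follows. First come the sixteen vertices of $4P_4$, arranged as $F_1$. Next come the ends $w_0<w_1$ of $K_2$, and then the other vertices in any order. Call this ordered graph $H$, and put $h:=|H|$. Partition the vertices from $w_1$ onward into independent intervals $R_1<\dots<R_p$ with $p$ minimum, and put $R_0:=\{w_0\}$.

Let $G$ be the $n$-vertex graph given by Theorem \ref{thm:lock} for $F_1$ and $\eps$. After it, add independent intervals $Z_0<Z_1<\dots<Z_p$ of $hn$ vertices each. For each $i\ge1$, join $Z_i$ to all vertices outside $Z_i$. The resulting graph $G'$ has at most $2h^2n$ vertices.

Suppose that a copy of $H$ mapped $w_0$ into $Z_1\cup\dots\cup Z_p$. Then it would map $w_1$ and all later vertices into $Z_2\cup\dots\cup Z_p$, contradicting the choice of $p$. So the first sixteen vertices are mapped into $V(G)\cup Z_0$. They are in fact mapped into $V(G)$, because $F_1$ has no isolated vertex. Hence $G'$ has at most $\eps^{\eta\sqrt{\log(1/\eps)}}|G'|^h$ copies of $H$.

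By Lemma \ref{lem:pack}(a), $G$ has $M\ge\eps n^2/12$ edge-disjoint copies of $F_1$. Choose one uniformly. Extend it to a copy of $H$ by mapping the vertices of each $R_i$ independently and uniformly into consecutive $n$-vertex blocks of $Z_i$. An edge of $G$ is used with probability at most $1/M$. By Lemma \ref{lem:pack}(b), an edge with exactly one end in $G$ is used with probability at most $(n/M)(1/n)$. Any other edge is used with probability at most $n^{-2}\le1/M$. By Lemma \ref{lem:pack}(c), $G'$ is $\eps/(48h^4)$-far from being $H$-free. So $H$ is hard.
\end{proof}

\section{Loose Forests}
The forest $F_1$ is made of four-vertex paths. The forests with no four-vertex path are the star forests, whose ordered versions are the graphs of backward arcs of the nebulas in \cite{ZG}. In this section we extend Theorem \ref{thm:match} from matchings to all ordered star forests, with no restriction on the positions of centers and leaves. The proof also allows other components, provided their inner vertices are kept apart.

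\subsection{Definitions}
A \textit{joint} of a forest is one of the two middle vertices of some four-vertex path in it. A star has no joints. In a tree that is not a star, the joints are all the vertices other than the leaves, and they induce a tree with at least one edge.

\begin{definition}
An ordered forest is \textit{loose} if each of its independent intervals contains at most one joint.
\end{definition}

Every ordered star forest is loose. So is every monotone path. So is every ordering of a forest consisting of one four-vertex path and any number of stars, since its two joints are adjacent.

\begin{theorem}\label{thm:loose}
Every loose forest is easy.
\end{theorem}

\begin{remark}
The theorem becomes false if two joints are allowed in an independent interval. Indeed, the joints of $F_1$ are $1,2,3,8,9,14,15,16$. Any interval containing three of them contains one of the edges $\{2,3\}$, $\{4,9\}$, $\{8,11\}$, $\{14,15\}$.
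\end{remark}

\subsection{An overview of the proof}
We start from many edge-disjoint copies of $F$. The difficulty is that several vertices of $F$ may be extremely close together in all these copies, as in Section 3. We want to move them into disjoint cells of length polynomial in $\eps$, in the correct order. Like \cite{GSim} for matchings, and \cite{KTTW} for the Tur\'an problem, we work with nested interval partitions.

Leaves are the easiest to move. By Lemma \ref{lem:thin}, at all but $O(\log(1/\eps))$ levels a leaf can go to any child of its cell while its neighbor stays fixed. The center of a star can go to any child that is used by many copies. To make sure that there are enough such children, we repeatedly pass to a subfamily of copies and shrink one cell. Most of these steps lose much less in the number of copies than in the length of the cell. Edge-disjointness therefore stops the process within $O(\log(1/\eps))$ levels.

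Joints are never moved. Looseness gives at most one joint in each cell, and the other vertices of that cell are arranged around it.

\subsection{Proof of Theorem \ref{thm:loose}}
Let $F$ be a loose forest with $h\ge2$ vertices, and let $V^\circ$ be its set of non-isolated vertices. Let $G$ be an $n$-vertex ordered graph that is $\eps$-far from being $F$-free. Put
\[
K:=10h^2,\qquad L:=(2K)^{4h},\qquad g:=\lceil L\log(8h/\eps)\rceil,\qquad m:=16h^2g,\qquad\theta:=L^{-2m}.
\]
Then $\theta\ge\eps^{D}$ for a constant $D$ depending only on $h$. So it suffices to find $(\theta n)^h$ copies of $F$. As $G$ has at least one copy, we may assume that $n\ge L^{2m}$. We use the cells of Section 2.

A level $j<m$ is \textit{bad} for a copy $\varphi$ if there are adjacent vertices $u,v$ of $F$ such that the cell of level $j$ containing $\varphi(v)$ is $N(\varphi(u))$-thin.

\begin{lemma}\label{lem:clean}
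There is a family $\cC_0$ of at least $2^{-m}L^{-g(h+1)}n^2$ edge-disjoint copies of $F$ such that:
\begin{enumerate}
\setlength\itemsep{0em}
\item[(a)] all copies in $\cC_0$ have the same bad levels, and there are at most $2hg$ of these;
\item[(b)] for each $v\in V^\circ$, all copies in $\cC_0$ map $v$ into the same cell of level $g$;
\item[(c)] no copy in $\cC_0$ maps both ends of an edge into one cell of level $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an edge of $G$ \textit{exceptional} if its ends lie in one cell of level $g$, or if its ends can be named $a,b$ so that $b$ lies in at least $g$ cells that are $N(a)$-thin. By Lemma \ref{lem:thin}, the number of exceptional edges is at most
\[
n^2L^{-g}+3n^2e^{-g/L}\le4n^2e^{-g/L}\le\frac{\eps n^2}{2h}.
\]
By Lemma \ref{lem:pack}(a), there are at least $\eps n^2/h$ edge-disjoint copies of $F$. At least $\eps n^2/(2h)\ge L^{-g}n^2$ of them use no exceptional edge. Each of these satisfies (c) and has at most $2|E(F)|g\le2hg$ bad levels. There are $2^m$ possible sets of bad levels, and at most $L^{gh}$ ways to assign cells of level $g$ to $V^\circ$. The pigeonhole principle gives $\cC_0$.
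\end{proof}

From now on, the \textit{bad levels} are those in Lemma \ref{lem:clean}(a). A \textit{state} consists of a nonempty family $\cC\subseteq\cC_0$ and a cell $I_v$ of level at least $g$ for each $v\in V^\circ$, subject to two conditions. First, $\varphi(v)\in I_v$ for all $\varphi\in\cC$. Second, any two of the cells $I_v$ are equal or disjoint.

For a cell $I$ of the state, put $V_I:=\{v\in V^\circ:I_v=I\}$. A child $J$ of $I$ \textit{holds} the copy $\varphi\in\cC$ if $\varphi(V_I)\subseteq J$. If no child of $I$ holds $\varphi$, then $\varphi$ is \textit{split} at $I$.

\begin{lemma}\label{lem:state}
There is a state with $|\cC|\ge L^{-m/2}n^2$ in which every cell $I$ satisfies:
\begin{enumerate}
\setlength\itemsep{0em}
\item[(a)] fewer than $|\cC|/K$ copies are split at $I$;
\item[(b)] the level of $I$ is less than $m$ and is not bad;
\item[(c)] each child of $I$ holds fewer than $|\cC|/K$ copies.
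\end{enumerate}
\end{lemma}
\begin{proof}
Begin with $\cC_0$ and the cells of Lemma \ref{lem:clean}(b). While all cells have level less than $m$ and some cell $I$ violates (a), (b) or (c), make the first of the following moves that applies to $I$.
\begin{enumerate}
\item Suppose that at least $|\cC|/K$ copies are split at $I$. Each of them assigns a child of $I$ to every vertex of $V_I$. Keep the split copies with the most frequent assignment. This keeps at least $|\cC|/(KL^h)$ copies.
\item Suppose that the level of $I$ is bad. At least half of the copies are not split at $I$, so some child holds at least $|\cC|/(KL)$ copies. Keep these.
\item Suppose that some child of $I$ holds at least $|\cC|/K$ copies. Keep these.
\end{enumerate}
After the move, replace $I_v$, for each $v\in V_I$, by the child containing the images of $v$ under the copies kept. The result is again a state.

Each move raises the level of some $I_v$, so there are at most $hm$ moves. A move of type 1 increases the number of distinct cells, and no move decreases it, so there are at most $h$ moves of type 1. Each $I_v$ leaves each bad level at most once, so there are at most $2h^2g$ moves of type 2. Hence at all times
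\[
\frac{|\cC|}{n^2}\ge2^{-m}K^{-hm}\,L^{-g(h+1)-h^2-2h^2g}\ge(2K)^{-hm}L^{-4h^2g}=L^{-m/2}.
\]
If some $I_v$ reached level $m$, then Lemma \ref{lem:pack}(b) would give $|\cC|\le2L^{-m}n^2<L^{-m/2}n^2$. So this never happens, and the process ends in a state satisfying (a), (b) and (c).
\end{proof}

Fix such a state. A child of one of its cells is \textit{heavy} if it holds at least $|\cC|/(KL)$ copies. We next give each vertex of $F$ a cell of its own.

\begin{lemma}\label{lem:cells}
There are pairwise disjoint cells $J_v$, for $v\in V(F)$, arranged from left to right in the order of $F$, and a family $\cC^*\subseteq\cC$ with $|\cC^*|\ge|\cC|/(2L^h)$, such that:
\begin{enumerate}
\setlength\itemsep{0em}
\item[(a)] if $v\in V^\circ$, then $J_v$ is a heavy child of $I_v$;
\item[(b)] if $v$ is a joint, then $\varphi(v)\in J_v$ for all $\varphi\in\cC^*$;
\item[(c)] if $v$ is isolated, then $J_v$ contains at least $\theta n$ vertices.
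\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be a cell of the state. Call a heavy child of $I$ \textit{central} if at least $2h$ heavy children of $I$ lie on each side of it. Fewer than $|\cC|/K$ copies are split at $I$. The children that are not heavy hold at most $|\cC|/K$ copies in total. At most $4h$ heavy children are not central, and each of them holds fewer than $|\cC|/K$ copies. So all but at most $(4h+2)|\cC|/K$ copies are held by a central child of $I$.

The state has at most $h$ cells, and $h(4h+2)\le K/2$. Hence at least half of the copies are held by a central child in every cell. By the pigeonhole principle, there are a family $\cC^*$ of at least $|\cC|/(2L^h)$ copies and a central child $I^*$ of each cell $I$ that holds every member of $\cC^*$.

Each set $V_I$ contains at most one joint. Indeed, suppose it contains joints $u<v$. Since $F$ is loose, the interval of $F$ from $u$ to $v$ contains an edge. Any copy in $\cC$ maps both ends of this edge into $I$, which lies in a cell of level $g$. This contradicts Lemma \ref{lem:clean}(c).

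Write $V_I=\{v_1<\dots<v_p\}$. Let $v_q$ be its joint, and take $q=1$ if it has none. Number the heavy children of $I$ from left to right by consecutive integers, giving $I^*$ the number $0$. All numbers from $-2h$ to $2h$ occur. Let $J_{v_i}$ be the child numbered $2(i-q)$. This gives (a) and (b). The cells chosen inside $I$ are in the correct order. So are cells chosen inside different cells of the state, because those are disjoint and the copies in $\cC$ are increasing.

The heavy children with odd numbers are unused. So there is a cell of level at most $m$ between any two consecutive chosen cells, another before the first, and another after the last. Assign distinct children of these cells, in order, to the isolated vertices that belong in these positions. This is possible because $L\ge h$. Each such child contains at least $\frac12nL^{-m-1}\ge\theta n$ vertices, which gives (c).
\end{proof}

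We can now count copies.

\begin{proof}[Proof of Theorem \ref{thm:loose}]
Any map that sends edges to edges and each $v$ into $J_v$ is a copy of $F$. So it suffices to find, for each component $Q$ of $F$, at least $(\theta n)^{|Q|}$ such maps defined on $Q$. For an isolated vertex this is Lemma \ref{lem:cells}(c).

For the other components we use the following observation.
\begin{quote}
$(*)$ If $uv\in E(F)$ and $\varphi\in\cC$, then $\varphi(u)$ has at least $\theta n$ neighbors in $J_v$.
\end{quote}
Indeed, $\varphi(v)\in I_v$, and the level of $I_v$ is less than $m$ and is not bad. So $I_v$ is not $N(\varphi(u))$-thin, and $J_v$ is one of its children.

Suppose that $Q$ is a star with center $u$; if $Q$ is a single edge, let $u$ be either end. The cell $J_u$ holds at least $|\cC|/(KL)\ge\theta n^2$ copies. By Lemma \ref{lem:pack}(b), these give at least $\theta n$ distinct images of $u$ in $J_u$. For each of them, $(*)$ gives at least $\theta n$ choices for every leaf.

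Now suppose that $Q$ is not a star. We prune $\cC^*$ as follows. Whenever a joint $u$ of $Q$ is mapped to a vertex $a$ by at least one but fewer than $\theta n$ remaining copies, discard those copies. Each pair $(u,a)$ is treated at most once, so the number of copies discarded is at most
\[
h\theta n^2<\tfrac12L^{-m/2-h}n^2\le|\cC^*|.
\]
Thus some copies remain. For a joint $u$ of $Q$, let $A_u$ be the set of its images under the remaining copies. This is a nonempty subset of $J_u$, by Lemma \ref{lem:cells}(b).

Let $u,v$ be adjacent joints of $Q$ and let $a\in A_u$. At least $\theta n$ remaining copies map $u$ to $a$. They are edge-disjoint, so they map $v$ to distinct vertices. Hence $a$ has at least $\theta n$ neighbors in $A_v$. Since every joint is adjacent to a joint, every set $A_v$ has at least $\theta n$ vertices. The joints of $Q$ induce a tree, so we can embed them one at a time from a root, each into its set $A_v$, with at least $\theta n$ choices at every step. By $(*)$, there are then at least $\theta n$ choices for every leaf.
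\end{proof}

Together, the two families determine which trees can be used freely as components.

\begin{corollary}
Let $T$ be an unordered tree with at least one edge. Every ordering of every disjoint union of copies of $T$ is easy if and only if $T$ is a star.
\end{corollary}
\begin{proof}
If $T$ is a star, apply Theorem \ref{thm:loose}. Otherwise $T$ has an induced four-vertex path. Then five disjoint copies of $T$ contain an induced $4P_4+K_2$, and Corollary \ref{cor:extend} applies.
\end{proof}

Our results do not classify all ordered forests. A complete description of the easy ones remains open.

\section{Merging Two Forbidden Graphs}
In this section graphs are unordered. An $n$-vertex graph is \textit{$\delta$-close} to a property if it can be given that property by adding or deleting at most $\delta n^2$ edges. Gishboliner and Shapira \cite[Problem 3.9]{GS} asked the following question about two fixed graphs $H_1$ and $H_2$. Is there a $\delta$, polynomial in $\eps$, such that every graph that is $\delta$-close to having no induced $H_1$, and $\delta$-close to having no induced $H_2$, is $\eps$-close to having neither?

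The answer is no. Here the idea of \cite{ZG} applies directly: we use a pattern with unspecified pairs that yields a forbidden graph however these pairs are filled in. Patterns of this kind also appear in the work of Fox, Gishboliner, Shapira and Yuster \cite{FGSY} on tournaments.

\begin{theorem}
There is an absolute constant $\eta'>0$ such that, for every sufficiently small $\eps>0$, there are arbitrarily large $K_4$-free graphs that are $\eps^{\eta'\log(1/\eps)}$-close to having no induced $K_{2,2,2}$, but are not $\eps$-close to having neither a $K_4$ nor an induced $K_{2,2,2}$.
\end{theorem}
\begin{proof}
Put $N:=\lfloor\exp(\log^2(1/\eps)/(4\kappa^2))\rfloor$, and take $S$ from Lemma \ref{lem:behrend}. Then $|S|\ge\sqrt\eps\,N$. Let $R$ be the Ruzsa--Szemer\'edi graph \cite{RS}: its three parts are copies of $[3N]$, and its edges are those of the $N|S|$ triangles $(a,a+s,a+2s)$ with $a\in[N]$ and $s\in S$. These triangles are edge-disjoint, and by Lemma \ref{lem:behrend} there are no others. Form $G$ by replacing every vertex of $R$ by an independent class of $r\ge4$ vertices, and every edge by a complete bipartite graph. Then $n=9Nr$, and $G$ is $K_4$-free because it is tripartite.

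Turn every class into a clique. This adds at most $n^2/N$ edges, and $1/N\le\eps^{\eta'\log(1/\eps)}$ for $\eta':=1/(8\kappa^2)$ and small $\eps$. Two vertices of one class now have the same closed neighborhood, whereas no two vertices of $K_{2,2,2}$ do. So an induced $K_{2,2,2}$ would meet six different classes and give a $K_{2,2,2}$ in $R$. This is impossible, since every edge of $R$ lies in only one triangle.

Finally, let $G'$ differ from $G$ in at most $\eps n^2$ pairs. For small $\eps$,
\[
\eps n^2<\frac{|S|}{1296N}\,n^2=N|S|\cdot\frac{r^2}{16}.
\]
So for some triangle of $R$, fewer than $r^2/16$ pairs between its three classes have been changed. Choose four vertices uniformly from each of these classes. The expected number of changed pairs between different chosen sets is less than $1$. Hence $G'$ has three disjoint sets of four vertices that are completely joined to one another. The pairs inside these sets are the unspecified ones. If one of the sets is a clique, then $G'$ contains $K_4$. Otherwise each set contains two nonadjacent vertices, and these six vertices induce $K_{2,2,2}$.
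\end{proof}

\end{document}
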